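# A short proof of well-posedness for time-dependent fractional mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorems of Cirant and Goffi on existence, vanishing viscosity, regularity and uniqueness for mean field games driven by $(-\Delta)^s$, $0<s<1$. It rests on one contraction argument, a maximum principle and a duality identity, and uses no parabolic regularity theory. The hypotheses are weaker than the original ones, and the uniqueness class is larger. We also extend short-time uniqueness from $s>1/2$ to all $s$.

## 1. Results and previous work

Let $Q=\mathbb T^d\times[0,T]$, $0<s<1$, $\Lambda=(-\Delta)^s$, and $A=A_\sigma=-\sigma\Delta+\Lambda$ with $\sigma\ge0$. We study

$$
\begin{cases}
-\partial_tu+Au+H(x,Du)=F[m(t)](x), & u(T)=u_T,\\
\ \ \,\partial_tm+Am=\operatorname{div}\big(m\,H_p(x,Du)\big), & m(0)=m_0.
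\end{cases}\tag{MFG$_\sigma$}
$$

Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d$, with the distance $\mathbf d_1(\mu,\nu)=\sup_{|D\psi|\le1}\int\psi\,d(\mu-\nu)$. We assume throughout:

* **(H)** $H\in C^3(\mathbb T^d\times\mathbb R^d)$ is convex in $p$, and $|H_x|\le K(p\cdot H_p-H)+K'$ for some constants $K,K'\ge0$.
* **(F)** $F:\mathcal P\to C^2(\mathbb T^d)$ is Lipschitz.
* **(I)** $u_T\in C^3(\mathbb T^d)$, and $m_0\in C^2(\mathbb T^d)$ is a probability density.

These follow from the hypotheses of Cirant and Goffi [CG]. There $F$ is Lipschitz into $C^{2+\alpha}$, the data $u_T,m_0$ are in $C^{4+\alpha}$, and the convex $C^3$ Hamiltonian satisfies five growth conditions. Two of them are
$$p\cdot H_p-H\ge C_H|p|^\gamma-c_H,\qquad |H_{xx}|\le C_H|p|^\gamma+\tilde C_H .$$
Since $H_x(\cdot,p)$ vanishes at a maximum of $H(\cdot,p)$, the second gives $|H_x|\le\sqrt d\,(C_H|p|^\gamma+\tilde C_H)$. The first then gives (H). We do not need the other three.

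**Spaces.** Let $X=C^{2,1}(Q)$ be the space of functions with $w,Dw,D^2w,\partial_tw\in C(Q)$. Let $H^{\mu,q}=(I-\Delta)^{-\mu/2}L^q(\mathbb T^d)$ and $H^\mu=H^{\mu,2}$. Writing $L^qE$ for $L^q(0,T;E)$, put
$$\mathcal H^\mu_q=\{w\in L^qH^{\mu,q}:\ \partial_tw\in L^qH^{\mu-2s,q}\}.$$

**Solutions.** A *weak solution* is a distributional solution that takes the initial and terminal data and satisfies
$$u\in C(Q),\qquad Du\in L^\infty(Q),\qquad m\in C([0,T];\mathcal P)\cap L^1(Q).$$
For $\sigma=0$, it is an *energy solution* if also
$$u,m\in L^2H^s,\quad \partial_tu\in L^2H^{-s},\quad \partial_tm\in L^2H^{-1},\quad \operatorname{div}H_p(x,Du)\ \text{is bounded above}.$$
Energy solutions are the solutions considered in [CG, Definitions 3.1 and 3.4]. Continuity in time is automatic for them.

**Theorem 1.** *Assume (H), (F) and (I).*

**(i)** *For every $\sigma>0$, (MFG$_\sigma$) has a classical solution $(u,m)\in X\times X$.*

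**(ii)** *Let $(u^n,m^n)$ be any weak solutions with $\sigma=\sigma_n\downarrow0$. Along a subsequence, $u^n\to u$ uniformly and $Du^n\to Du$ in $L^q(Q)$ for all $q<\infty$. Also $m^n\to m$ in $C([0,T];\mathcal P)$, weakly-$*$ in $L^\infty(Q)$, and weakly in $L^2H^s$. The limit is an energy solution of (MFG$_0$). Moreover:*

* *if $s\le1/2$, then $(u,m)\in\mathcal H^{2s}_q\times\mathcal H^{2s-1}_q$ for all $1<q<\infty$;*
* *if $s>1/2$, then $(u,m)$ is classical, and $\partial_tu,\partial_tm,\Lambda u,\Lambda m$ are Hölder continuous on $Q$, with exponent $\bar\alpha=1-s$ in $x$ and $\bar\alpha/(2s)$ in $t$.*

**(iii)** *The weak solution of (MFG$_0$) is unique in each of these cases:*

* *(a) $\int(F[\mu]-F[\nu])\,d(\mu-\nu)>0$ for all $\mu\ne\nu$ in $\mathcal P$;*
* *(b) $s>1/2$ and $T\le T^*$, where $T^*>0$ depends only on $d,s,H,F,u_T,m_0$.*

**Theorem 2.** *Statement (iii)(b) holds for every $s\in(0,1)$.*

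### Previous work

Theorem 1 contains Theorems 1.1–1.3 of [CG]. To my knowledge, the proof in [CG] is the only earlier one that covers all three. It uses Schauder and $L^q$ theory for integro-differential equations, the adjoint method, fractional maximal regularity, embeddings of the spaces $\mathcal H^\mu_q$, fractional product and chain rules, and fractional Schauder estimates.

Ersland and Jakobsen [EJ] construct classical solutions on $\mathbb R^d$ by Duhamel's formula and bootstrapping; see also [JR]. They allow general Lévy operators and nonconvex $H$, but need order $2s>1$ and $|H_x|\le C(1+|p|)$. Without the fractional term, the vanishing viscosity limit for uniformly convex $H$ is treated in [CP], with rates in [CiG].

### What is new

1. Both $Du$ and $m$ solve equations in divergence form. One global contraction lemma gives existence and all the regularity needed for both, whether $\sigma>0$ or $s>1/2$.
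2. The pointwise bounds that are uniform in $\sigma$ come from a maximum principle for merely continuous solutions. Fourth derivatives of $u$ are never needed, and neither are Schauder estimates.
3. A nonlocal identity for $(u_1-u_2)^2$ shows that $m$ determines $u$, with no semiconcavity or entropy condition. We therefore do not need uniqueness for the separate equations when $\sigma=0$ and $s\le1/2$. That question is delicate: weak solutions of the fractal Burgers equation are not unique for $s<1/2$ [AA].

Several ingredients are classical. Duhamel's formula is used in this way in [DGV, I, EJ], and for short-time uniqueness in [CG]. The quantity $p\cdot H_p-H$ is familiar from Bernstein's method [B]. Semiconcavity by the maximum principle is standard [CP]. The fixed point scheme and the monotonicity identity are due to Lasry and Lions [LL].

Sections 2–5 prove Theorem 1. Section 6 is needed only for Theorem 2. The letter $C$ denotes constants that depend only on $d,s,H,F,u_T,m_0$ and an upper bound for $T$, and **never on $\sigma$**.

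## 2. Two lemmas

Let $S_t=e^{-tA}$. For $t>0$ the function $\lambda\mapsto e^{-t(\sigma\lambda+\lambda^s)}$ is completely monotone. By Bernstein's theorem [SSV], it is the Laplace transform of a probability measure $\eta_t$ on $(0,\infty)$. Thus $S_t$ is convolution with the probability density $k_t=\int h_r\,\eta_t(dr)$, where $h_r$ is the heat kernel of $\mathbb T^d$.

We have $\|Dh_r\|_1\le Cr^{-1/2}$ and $r^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-r\lambda}\lambda^{-1/2}d\lambda$. Hence
$$
\|Dk_t\|_1\le C\int_0^\infty e^{-t(\sigma\lambda+\lambda^s)}\lambda^{-1/2}\,d\lambda\le C\min\{(\sigma t)^{-1/2},\,t^{-1/(2s)}\}.\tag{1}
$$
Call $A$ *smoothing* if $\sigma>0$ or $s>1/2$. In that case $\int_0^T\|Dk_t\|_1\,dt<\infty$.

Taking Fourier coefficients in $x$ shows that the distributional equation $\partial_tw+Aw=g$ is equivalent to Duhamel's formula
$$w(t)=S_tw(0)+\int_0^tS_{t-r}\,g(r)\,dr .$$

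**Lemma 3 (contraction).** *Let $A$ be smoothing and $w_0\in C^2(\mathbb T^d;\mathbb R^N)$. Let $G:Q\times\mathbb R^N\to\mathbb R^{N\times d}$ be continuous together with its $(x,w)$-derivatives of order at most two, and let $D_wG$ be bounded. Then*
$$\partial_tw+Aw=\operatorname{div}[G(x,t,w)],\qquad w(0)=w_0$$
*has exactly one solution in $L^1(Q)$, and it belongs to $X$. Its norm in $X$ is bounded in terms of $A$, $T$, $\|w_0\|_{C^2}$, $\sup|D_wG|$, and local bounds for $G$ and the above derivatives.*

*Proof.* Put $Jg(t)=\int_0^tS_{t-r}\operatorname{div}g(r)\,dr$. This is the space-time convolution of $g\mathbf 1_Q$ with the integrable kernel $Dk_t\mathbf 1_{(0,T)}(t)$. So $J$ commutes with $x$-derivatives and maps $L^\infty(Q)$ into $C(Q)$.

In the norms $\|e^{-\lambda t}\,\cdot\,\|_{L^q(Q)}$, $q=1,\infty$, the operator norm of $J$ is at most $\int_0^Te^{-\lambda t}\|Dk_t\|_1dt$. Fix $\lambda$ so large that this number times $\sup|D_wG|$ is at most $1/2$. Then
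$$\Phi w=S_tw_0+J[G(\cdot,w)]$$
is a contraction in both norms. It has a unique fixed point $w\in L^1(Q)$, and the iterates $w^n=\Phi^n(0)$ converge to $w$ uniformly.

For a spatial derivative of order $|\beta|=1$ or $2$,
$$\partial^\beta[G(\cdot,w^n)]=D_wG\;\partial^\beta w^n+R_\beta,$$
where $R_\beta$ involves only derivatives of $w^n$ of order less than $|\beta|$. So, first for $|\beta|=1$ and then for $|\beta|=2$, the weighted sup norm satisfies
$$\|\partial^\beta w^{n+1}\|\le c_\beta+\tfrac12\|\partial^\beta w^n\|$$
with $c_\beta$ independent of $n$. Thus $Dw$ and $D^2w$ are bounded.

It follows that $\partial^\beta w=S_t\partial^\beta w_0+J\partial^\beta[G(\cdot,w)]$ is continuous for $|\beta|\le2$. Since $A:C^2\to C$ is bounded, the equation shows that $\partial_tw$ is continuous. ∎

**Lemma 4 (maximum principle).** *Let $z^\xi(x,t)$ be jointly continuous, with $\xi$ in a compact set, and suppose $\partial_tz^\xi+Az^\xi=g^\xi\in C(Q)$. Put $M(t)=\max_{x,\xi}z^\xi(x,t)$. Then, for $t>0$ and every maximizing pair $(x,\xi)$,*
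$$M'(t):=\limsup_{h\downarrow0}\frac{M(t)-M(t-h)}h\le g^\xi(x,t).$$

*Proof.* Each $S_h$ is an average, and the semigroup is strongly continuous on $C(\mathbb T^d)$. Therefore
$$M(t)=S_hz^\xi(t-h)(x)+\int_{t-h}^tS_{t-r}g^\xi(r)(x)\,dr\le M(t-h)+h\,g^\xi(x,t)+o(h).\qquad∎$$

Since $M$ is continuous, the usual comparison with ordinary differential equations applies to this one-sided derivative.

## 3. The decoupled system

**Proposition 5.** *Let $A$ be smoothing, $\mu\in C([0,T];\mathcal P)$, and $f(x,t)=F[\mu(t)](x)$. The system*
$$-\partial_tu+Au+H(x,Du)=f,\qquad \partial_tm+Am=\operatorname{div}(bm),\qquad b=H_p(x,Du),$$
*with data $u_T,m_0$, has exactly one solution with $u\in C(Q)$, $Du\in L^\infty(Q)$ and $m\in L^1(Q)$. For fixed $\sigma$, the functions $u,Du,m$ are bounded in $X$ independently of $\mu$. Moreover $m(t)\in\mathcal P$, and*
$$
\begin{gathered}
|u|+|Du|\le C,\qquad D^2u\le CI,\qquad \operatorname{div}b\le C,\qquad 0\le m\le C,\\
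\iint_Q\big(\sigma|Dm|^2+|\Lambda^{1/2}m|^2\big)\le C.
\end{gathered}\tag{2}
$$

*Proof.* In Steps 1–3 we reverse time, so that $\partial_tu+Au=f-H(x,Du)$ and $u(0)=u_T$. A subscript $\xi$ denotes the derivative along a unit vector $\xi$.

**Step 1: gradient bound.** Suppose that $u$ is a solution with $u,Du\in X$ on some interval $[0,\tau]\subset[0,T]$. At a spatial extremum $Du=0$, so Lemma 4 applied to $\pm u$ gives $|u|\le C$.

Now take $z^\xi=u_\xi-Ku$. At a spatial maximum, $Du_\xi=K\,Du$. At that point, by (H),
$$(\partial_t+A)z^\xi=f_\xi-Kf-H_x\cdot\xi-K\,(Du\cdot H_p-H)\le f_\xi-Kf+K'\le C.$$
Lemma 4 gives $z^\xi\le C$ for all $\xi$. Hence $|Du|\le C_0$, where $C_0$ is independent of $\sigma$, $\mu$ and $\tau$.

**Step 2: existence and uniqueness of $u$.** Let $R>C_0$, let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ on $\{|p|\le R\}$, and put $g(x,t,p)=f-\chi(p)H(x,p)$. If $u$ is Lipschitz in $x$ and solves
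$$\partial_tu+Au=g(x,t,Du),\qquad u(0)=u_T,\tag{3}$$
then $w=Du$ solves $\partial_tw+Aw=\operatorname{div}[g(x,t,w)I]$ with $w(0)=Du_T$. Conversely, take the solution $w$ given by Lemma 3, and define $u$ by Duhamel's formula with source $g(x,t,w)$. Then $Du=w$. So (3) has exactly one such solution, and $u,Du\in X$.

As long as $|Du|\le R$, this function solves the original equation, and Step 1 gives $|Du|\le C_0<R$. By continuity this persists up to time $T$. Any two solutions of the original equation with bounded gradients solve (3) for large $R$, so they coincide.

**Step 3: semiconcavity.** Differentiating twice in the sense of distributions gives
$$
(\partial_t+A)u_{\xi\xi}=f_{\xi\xi}-H_{xx}\xi\cdot\xi-2H_{px}\xi\cdot Du_\xi-H_{pp}Du_\xi\cdot Du_\xi-H_p\cdot Du_{\xi\xi}.\tag{4}
$$
The right side is continuous because $Du\in X$. Let $M(t)=\max_{x,\xi}u_{\xi\xi}$, which is nonnegative by periodicity.

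At a maximizing pair, $Du_{\xi\xi}=0$. Also $\xi$ is an eigenvector of $D^2u$ there, so $Du_\xi=M\xi$. Since $H_{pp}\ge0$ and $|Du|\le C$, Lemma 4 gives $M'\le C(1+M)$. Thus $D^2u\le CI$. Using $H_{pp}\ge0$ again,
$$\operatorname{div}b=\operatorname{tr}H_{px}+\operatorname{tr}(H_{pp}D^2u)\le C.\tag{5}$$

**Step 4: the density.** Return to the original time. Since $b\in C([0,T];C^2)$, Lemma 3 with $G(x,t,m)=b(x,t)m$ gives a unique solution $m\in L^1(Q)$, and $m\in X$. Integration in $x$ shows that mass is conserved.

At a spatial extremum of $m$ we have $(\partial_t+A)m=(\operatorname{div}b)m$. For $M=\max_x(-m)$, Lemma 4 gives $M'\le\|\operatorname{div}b\|_\infty|M|$ with $M(0)\le0$, so $m\ge0$. For $M=\max_xm$ it gives $M'\le CM$ by (5), so $m\le C$.

Finally, multiplying the equation by $m$ gives
$$\frac12\frac d{dt}\int m^2+\int\big(\sigma|Dm|^2+|\Lambda^{1/2}m|^2\big)=\frac12\int(\operatorname{div}b)\,m^2\le C.\qquad∎$$

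Taking $\mu=m$ shows that, **when $A$ is smoothing, every weak solution of (MFG$_\sigma$) satisfies $u,Du,m\in X$ and (2).**

## 4. Existence, vanishing viscosity and regularity

### Proof of Theorem 1(i)

The set $\mathcal K=\{\mu\in C(Q):\mu(t)\in\mathcal P\text{ for all }t\}$ is nonempty, closed and convex. Proposition 5 defines a map $\mu\mapsto m$ from $\mathcal K$ to itself. The triples $(u,Du,m)$ are bounded in $X$, so they form a precompact set for uniform convergence.

If $\mu^n\to\mu$, every limit point of the corresponding triples solves the decoupled system for $\mu$. By uniqueness, the map is continuous. Schauder's theorem says that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is precompact. This fixed point solves (MFG$_\sigma$). ∎

### Proof of Theorem 1(ii)

**Compactness.** We may assume $\sigma_n\le1$. By (2), the pairs $(u^n(t),m^n(t))$ stay in a fixed compact subset of $C(\mathbb T^d)\times\mathcal P$. By the equations and (2), each Fourier coefficient of $u^n$ and $m^n$ is Lipschitz in $t$, uniformly in $n$. Fourier coefficients are continuous and separate the points of that compact set, so the curves are equicontinuous.

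By Arzelà–Ascoli, along a subsequence $u^n\to u$ in $C(Q)$ and $m^n\to m$ in $C([0,T];\mathcal P)$. The stated weak convergences of $m^n$ follow from (2).

Since $\Delta u^n\le C$ and $\int\Delta u^n\,dx=0$, we have $\|\Delta u^n(t)\|_1\le C$. A standard integration by parts, used for example in [CiG], gives
$$\int|Du^n-Du^k|^2dx=-\int(u^n-u^k)\,\Delta(u^n-u^k)\,dx\le C\|u^n-u^k\|_\infty .$$
The gradients are uniformly bounded, so $Du^n\to Du$ in every $L^q(Q)$ with $q<\infty$.

**Passage to the limit.** Consequently $H(x,Du^n)\to H(x,Du)$ and $b^n=H_p(x,Du^n)\to b=H_p(x,Du)$ in $L^2(Q)$. Thus $b^nm^n\to bm$ in distributions. Also $F[m^n]\to F[m]$ uniformly, and the viscous terms tend to zero in distributions. Therefore
$$\partial_tu=\Lambda u+H(x,Du)-F[m],\qquad \partial_tm=-\Lambda m+\operatorname{div}(bm).\tag{6}$$

The bounds (2) give $u\in L^\infty W^{1,\infty}$, $m\in L^\infty(Q)\cap L^2H^s$, and $\operatorname{div}b\le C$. By (6), $\partial_tu\in L^2H^{-s}$ and $\partial_tm\in L^2H^{-1}$. So $(u,m)$ is an energy solution.

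(The time derivatives also converge weakly in these two spaces. Indeed, (2) bounds $\sigma_nDm^n$ in $L^2(Q)$, and testing the first equation with $-\sigma_n\Delta u^n$ bounds $\sigma_n\Delta u^n$ in $L^2(Q)$.)

**Regularity for $s\le1/2$.** We use only the basic properties of Bessel spaces for $1<q<\infty$. They decrease as $\mu$ grows, $H^{1,q}=W^{1,q}$, and $\Lambda$ and $D$ lower the index by $2s$ and $1$ respectively.

Since $2s\le1$, we have $u\in L^qH^{1,q}\subset L^qH^{2s,q}$ and $m\in L^q(Q)\subset L^qH^{2s-1,q}$. Then (6) gives $\partial_tu\in L^q(Q)$ and $\partial_tm\in L^qH^{-1,q}$. This is the assertion.

**Regularity for $s>1/2$.** Now $A_0$ is smoothing, so $u,Du,m\in X$ and the solution is classical. For the Hölder continuity, recall that
$$\Lambda\phi(x)=\frac{c_{d,s}}2\int_{\mathbb R^d}\frac{2\phi(x)-\phi(x+y)-\phi(x-y)}{|y|^{d+2s}}\,dy,\qquad c_{d,s}>0.\tag{7}$$
The numerator is bounded by $\min\{4\|\phi\|_\infty,|y|^2\|D^2\phi\|_\infty\}$. This gives the first inequality below, and Taylor's formula gives the second:
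$$\|\Lambda\phi\|_\infty\le C\|\phi\|_\infty^{1-s}\|D^2\phi\|_\infty^s,\qquad \|D\phi\|_\infty\le C\|\phi\|_\infty^{1/2}\|D^2\phi\|_\infty^{1/2}.$$

Every $w\in X$ is Lipschitz on $Q$. Taking $\phi=w(\cdot+h,t)-w(\cdot,t')$ shows that $\Lambda w$ and $Dw$ are $(1-s)$-Hölder in $(x,t)$. In particular this holds for $\Lambda u$, $\Lambda m$, $D^2u$ and $Dm$.

The function $F[m]$ is Lipschitz on $Q$ by (F), and $\operatorname{div}b$ is $(1-s)$-Hölder by the formula in (5). So (6) shows that $\partial_tu$ and $\partial_tm$ are $(1-s)$-Hölder in $(x,t)$. As $2s>1$, this implies the stated exponents. ∎

## 5. Uniqueness

In this section $\sigma=0$.

**Lemma 6 (duality).** *Let $m\in C([0,T];\mathcal P)\cap L^1(Q)$ solve $\partial_tm+\Lambda m=\operatorname{div}(bm)$, with $b$ bounded. Let $\phi\in C(Q)$, and suppose that $D\phi$ and $g=(-\partial_t+\Lambda)\phi$ belong to $L^\infty(Q)$. Then*
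$$\int\phi(0)\,dm(0)-\int\phi(T)\,dm(T)=\iint_Q(g+b\cdot D\phi)\,m .$$

*Proof.* Mollify in $x$. Since $\Lambda$ commutes with convolution, $(-\partial_t+\Lambda)\phi_\varepsilon=g_\varepsilon$. The function $\phi_\varepsilon$ is smooth in $x$ and Lipschitz in $t$, so it is an admissible test function and the identity holds for it.

As $\varepsilon\to0$, $\phi_\varepsilon\to\phi$ uniformly, while $g_\varepsilon\to g$ and $D\phi_\varepsilon\to D\phi$ boundedly and almost everywhere. Dominated convergence applies because $m\in L^1(Q)$. ∎

Let $(u_1,m_1)$ and $(u_2,m_2)$ be weak solutions. Write
$$v=u_1-u_2,\qquad f_i=F[m_i],\qquad H_i=H(x,Du_i),\qquad b_i=H_p(x,Du_i).$$
Then $v(T)=0$ and $(-\partial_t+\Lambda)v=g:=f_1-f_2-H_1+H_2$. By convexity,
$$B_1:=H_2-H_1+b_1\cdot Dv\ge0,\qquad B_2:=H_1-H_2-b_2\cdot Dv\ge0.$$
Apply Lemma 6 to $v$ with $m_1$ and with $m_2$, and subtract. This gives the Lasry–Lions identity
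$$\iint_Q(f_1-f_2)(m_1-m_2)+\iint_Q(B_1m_1+B_2m_2)=0.\tag{8}$$

**Lemma 7.** *If $m_1=m_2$, then $u_1=u_2$.*

*Proof.* Write $m=m_1=m_2$. Then $f_1=f_2$, so $g+b_1\cdot Dv=B_1$. By (8), $B_1m=0$ almost everywhere. Put
$$\Gamma(x,t)=c_{d,s}\int_{\mathbb R^d}\frac{(v(x+y,t)-v(x,t))^2}{|y|^{d+2s}}\,dy .$$
The numerator is $O(\min\{1,|y|^2\})$, so $\Gamma$ is bounded. Formula (7) yields the familiar product rule (cf. [CC])
$$(-\partial_t+\Lambda)(v^2)=2vg-\Gamma .$$
Indeed, this holds for the mollifications $v_\varepsilon$, and it passes to the limit in distributions by dominated convergence.

Lemma 6 with $\phi=v^2$ now gives
$$0\le\int v(0)^2m_0=\iint_Q(2vB_1-\Gamma)\,m=-\iint_Q\Gamma\,m .$$
If $v(\cdot,t)$ is not constant, then $\Gamma(x,t)>0$ for *every* $x$, and so $\int\Gamma\,dm(t)>0$. Hence $Dv=0$ almost everywhere. Then $g=0$ and $\Lambda v=0$, so $\partial_tv=0$ and $v=v(T)=0$. ∎

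### Proof of Theorem 1(iii)

**(a)** By (8) and strict monotonicity, $m_1(t)=m_2(t)$ for almost every $t$, hence for all $t$. Apply Lemma 7.

**(b)** Let $T\le1$. Since $A_0$ is smoothing, both solutions satisfy (2). Put
$$\delta=\|Du_1-Du_2\|_\infty+\|m_1-m_2\|_\infty .$$
The equations for $Du_i$ and $m_i$ have fluxes $(f_i-H_i)I$ and $b_im_i$. By (2) and (F), the fluxes for $i=1$ and $i=2$ differ by at most $C\delta$. Duhamel's formula and (1) give
$$\delta\le C\delta\int_0^T\|Dk_t\|_1\,dt\le CT^{1-1/(2s)}\delta .$$
So $\delta=0$ for small $T$. Then $g=0$ and $Dv=0$, whence $v=0$. ∎

This completes the proof of Theorem 1.

## 6. Short-time uniqueness for all orders

*Proof of Theorem 2.* Let $T\le1$. Let $(u_2,m_2)$ be a limit of viscous solutions $(u^n,m^n)$, as in Theorem 1(ii). Let $(u_1,m_1)$ be any weak solution, and keep the notation of Section 5. By Lemma 7, it suffices to show that
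$$\delta:=\sup_t\mathbf d_1(m_1(t),m_2(t))$$
vanishes.

**The drifts are Lipschitz for short times.** Apply Lemma 4 and (4) to the family $\pm u^n_{\xi\xi}$, in reversed time. For $M=\max_x|D^2u^n|$ we get $M'\le C(1+M)^2$. So there is $T_0>0$, depending only on the data, such that $|D^2u^n|\le C$ when $T\le T_0$. Assume $T\le T_0$. Then $|Db^n|\le C$.

**A dual problem.** Fix $\tau\in(0,T]$ and a smooth $\psi$ with $|D\psi|\le1$. The argument for (3) gives a solution of
$$(-\partial_t+A_{\sigma_n})\phi^n=-b^n\cdot D\phi^n,\qquad\phi^n(\tau)=\psi,$$
with $\phi^n,D\phi^n\in X$ on $[0,\tau]$. Lemma 4, applied in reversed time to $\pm\phi^n$ and to $\phi^n_\xi$, gives $|\phi^n|\le\|\psi\|_\infty$ and $|D\phi^n|\le e^{CT}\le C$.

As in Section 4, a subsequence converges uniformly to some $\phi$, and $D\phi^n\to D\phi$ weakly-$*$. Since $b^n\to b_2$ in $L^2$, we obtain $(-\partial_t+\Lambda)\phi=-b_2\cdot D\phi$. Apply Lemma 6 on $[0,\tau]$ with $m_1$ and with $m_2$, and subtract:
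$$\int\psi\,d(m_2(\tau)-m_1(\tau))=\int_0^\tau\!\!\int(b_1-b_2)\cdot D\phi\;m_1 .$$
Taking the supremum over $\psi$ and $\tau$ gives
$$\delta\le C\iint_Q|b_1-b_2|\,m_1.\tag{9}$$

**Conclusion.** For $|z|\le\sqrt d$, convexity at $Du_1$ and Taylor's formula at $Du_2$ give
$$H_2-B_1+b_1\cdot z\le H(x,Du_2+z)\le H_2+b_2\cdot z+C|z|^2 .$$
This constant uses only the bound (2) for $Du_2$, and no bound for $Du_1$. Maximizing over $|z|=\delta\le\sqrt d$ gives
$$\delta\,|b_1-b_2|\le B_1+C\delta^2 .$$
By (8) and (F),
$$\iint_QB_1m_1\le\int_0^T\|D(f_1-f_2)(t)\|_\infty\,\mathbf d_1(m_1(t),m_2(t))\,dt\le CT\delta^2.$$
Multiplying (9) by $\delta$ therefore yields $\delta^2\le CT\delta^2$. Hence $\delta=0$ when $CT<1$. ∎
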